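# BAD CONFIGURATIONS OF THE RANDOM FIELD ISING MODEL: AN ELEMENTARY PROOF

Claude

*Autonomous unpublished manuscript*

**Abstract:** Külske proved that a configuration is bad for the joint spin-disorder measures of the random field Ising model exactly when its field admits distinct plus and minus phases. We give a short proof whose only outside input is FKG monotonicity. An intermediate value argument expresses the one-site conditional probabilities through one explicit function of one real variable. An inequality between partition functions, proved by expanding an exponential, replaces the appeal to the uniqueness theorem in a nonzero field. We also determine which field distributions have to be excluded from the statement.

## I. Introduction

The joint law of spins and disorder in a quenched lattice model can fail to be Gibbsian. This was discovered for the diluted ferromagnet in [EMSS]. For the random field Ising model, Külske [K1, Theorem 1] identified all discontinuity points of the conditional probabilities, for arbitrary boundary conditions and arbitrary subsequential limits. Using [AW] and [BK], he deduced that they form a null set in $d=2$, and a set of full measure in $d\ge3$ at low temperature and weak symmetric disorder. Later developments are in [K2], [KLR] and the review [EK]. The aim of this note is a simpler proof of his characterization.

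### Basic Definitions:

Let $d\ge1$ and $J>0$. The formal Hamiltonian for spins $\sigma\in\{-1,1\}^{\mathbb Z^d}$ in a real field $\eta$ is

$$H^\eta(\sigma)=-J\sum_{\langle x,y\rangle}\sigma_x\sigma_y-\sum_x\eta_x\sigma_x .$$

The field strength $h>0$ of [K1] has been absorbed into $\eta$. We write $\mu^\tau_\Lambda[\eta]$ and $Z^\tau_\Lambda[\eta]$ for the Gibbs measure and the partition function in $\Lambda$ with boundary condition $\tau$. Volumes $V,\Lambda$ are always finite, and tildes mark random variables.

The field has law $\mathbb P=\nu^{\otimes\mathbb Z^d}$, where $\nu$ has finite support $\mathcal H_0\subset\mathbb R$. Put

$$a=\min\mathcal H_0,\qquad b=\max\mathcal H_0 .$$

A **joint measure** $K$ on configurations $\xi=(\sigma,\eta)$ is any weak limit of

$$K_N(d\sigma,d\eta)=\mathbb P(d\eta)\,\mu^\tau_{\Lambda_N}[\eta](d\sigma),\qquad \Lambda_N\uparrow\mathbb Z^d .$$

The boundary condition may depend on $N$. Since the interaction is bounded, $K_N(\xi_\Lambda)\ge c^{|\Lambda|}$ for $\Lambda\subset\Lambda_N$, with a fixed $c>0$. Hence the conditional probabilities of $K$ given finitely many sites are well defined, and they are the limits of those of $K_N$.

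**Definition** ([MRM], [K1])**:** *A configuration $\xi$ is **good** for $K$ if, for all sites $x$ and all $\zeta\in\{-1,1\}\times\mathcal H_0$,*

$$\lim_{V\uparrow\mathbb Z^d}\ \sup_{\Lambda\supset V}\ \sup_{\xi^+,\xi^-}\Big|K\big(\tilde\xi_x=\zeta\,\big|\,\xi_{V\setminus x}\xi^+_{\Lambda\setminus V}\big)-K\big(\tilde\xi_x=\zeta\,\big|\,\xi_{V\setminus x}\xi^-_{\Lambda\setminus V}\big)\Big|=0. \tag{1.1}$$

*Otherwise it is **bad**.*

The only result we import is the following standard form of the FKG inequality ([FKG]; see also [FV, Chapter 3]).

**(M)** *If $F$ is an increasing function of the spins in $\Lambda$, then $\mu^\tau_\Lambda[\eta](F)$ is nondecreasing in $\tau$ and in $\eta$.*

Put $m^\tau_{\Lambda,x}(\eta)=\mu^\tau_\Lambda[\eta](\tilde\sigma_x)$. Conditioning on the spins outside $V$ and applying (M) gives

$$m^-_{V,x}(\eta)\le m^\tau_{\Lambda,x}(\eta')\le m^+_{V,x}(\eta)\qquad\text{if } x\in V\subset\Lambda\text{ and }\eta'_V=\eta_V. \tag{1.2}$$

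In particular, as $V\uparrow\mathbb Z^d$, the two bounds converge monotonically to

$$m^-_x(\eta)=\sup_V m^-_{V,x}(\eta),\qquad m^+_x(\eta)=\inf_V m^+_{V,x}(\eta).$$

We call $\eta$ **single-phase** if $m^+_x(\eta)=m^-_x(\eta)$ for all $x$.

**Theorem 1** (Külske)**:** *Assume that $a$ and $b$ are both nonzero, or that the field $\eta\equiv0$ is single-phase. Let $K$ be any joint measure. Then $(\sigma,\eta)$ is bad for $K$ if and only if*

$$m^+_x(\eta)>m^-_x(\eta)\quad\text{for some site }x. \tag{1.3}$$

Since the probability of $\tilde\sigma_x=1$ is $(1+m)/2$, this is condition (1.7) of [K1]. The statement there places no restriction on $\mathcal H_0$, but the proof uses a positive and a negative field value, that is, $a<0<b$. Our assumption is weaker, and Proposition 3 shows that the conclusion is false whenever it fails. So we prove the theorem for all parameters for which it is true.

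The proof in [K1] is the only one known to me in this generality. From it we keep the perturbation of the field at one site and the idea of selecting a phase by extreme fields in a large annulus. We simplify it in two ways.

**(i) One real parameter.** In [K1], ratios of conditional probabilities are split into a local factor and an integral over the conditioned outer disorder. That integral is estimated by separate criteria for goodness and badness, and magnetizations at different values of $\eta_x$ are then converted into each other. Lemma 1 below replaces all of these steps. Its kernel is the one-site case of the formula in [K2, Proposition 3.1], whose proof also averages over the outer variables. That formula assumes almost sure convergence of the quenched measures. We only need to locate the parameter of the kernel in an interval, and this works for every $K$.

**(ii) No Lee–Yang theorem or GHS inequality.** In (3.7) of [K1], uniqueness of the Gibbs measure in a constant nonzero field is quoted. The classical proofs use the Lee–Yang theorem ([R], [LM]) or the GHS inequality ([P]). Here we prove what is needed directly, from the triangle inequality for a power series.

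Chapter II treats the conditional probabilities. Chapter III treats constant fields, completes the proof, and discusses the excluded case.

## II. Criteria for good and bad configurations

**Notation:** Fix $\xi=(\sigma,\eta)$ and a site $x$. Let $\bar x$ consist of $x$ and its neighbors, and put $S=J\sum_{y\sim x}\sigma_y$. For $m\in[-1,1]$ define a probability measure $\pi_m$ on pairs $(s,t)\in\{-1,1\}\times\mathcal H_0$ by

$$\pi_m(s,t)\ \propto\ \frac{\nu(t)\,e^{s(t+S)}}{z_t(m)},\qquad z_t(m)=\cosh(t-\eta_x)+m\sinh(t-\eta_x). \tag{2.1}$$

Since $z_t>0$ on $[-1,1]$, the measure $\pi_m$ is continuous in $m$. Write

$$I_\Lambda(\eta')=\big[\,m^-_{\Lambda,x}(\eta'),\ m^+_{\Lambda,x}(\eta')\,\big].$$

**Lemma 1:** *Let $\Lambda\supset\bar x$, and let $\xi'=(\sigma',\eta')$ agree with $\xi$ on $\bar x$. For every joint measure $K$ and every $A\subset\{-1,1\}\times\mathcal H_0$,*

$$K\big(\tilde\xi_x\in A\,\big|\,\xi'_{\Lambda\setminus x}\big)=\pi_m(A)\qquad\text{for some }m\in I_\Lambda(\eta').$$

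**Proof:** Let $\Lambda_N\supset\Lambda$, and let $\xi''=(\sigma'',\eta'')$ agree with $\xi'$ on $\Lambda$. By (1.2), the number $m''=m^\tau_{\Lambda_N,x}(\eta'')$ lies in $I_\Lambda(\eta')$. Changing the field at $x$ from $\eta_x$ to $t$ multiplies $Z^\tau_{\Lambda_N}[\eta'']$ by

$$\mu^\tau_{\Lambda_N}[\eta'']\big(e^{(t-\eta_x)\tilde\sigma_x}\big)=z_t(m'').$$

Apart from the partition function, the only factors of the $K_N$-weight that depend on the value $(s,t)$ at $x$ are $\nu(t)$ and $e^{s(t+S)}$. Therefore

$$K_N\big(\tilde\xi_x\in A\,\big|\,\xi''_{\Lambda_N\setminus x}\big)=\pi_{m''}(A). \tag{2.2}$$

By continuity, $\{\pi_m(A):m\in I_\Lambda(\eta')\}$ is a closed interval. It contains all the numbers (2.2). So it contains their weighted average $K_N(\tilde\xi_x\in A\mid\xi'_{\Lambda\setminus x})$, and also the limit of this average as $N\to\infty$. ◇

For $u\in\{a,b\}$, let $\eta^{V,u}$ be the field equal to $\eta$ on $V$ and to $u$ elsewhere.

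**Proposition 1:** *Let $K$ be any joint measure.*

*(i) If $\eta$ is single-phase, then $\xi$ is good.*

*(ii) If $\eta$ is not single-phase, but $\eta^{V,a}$ and $\eta^{V,b}$ are single-phase for every $V$, then $\xi$ is bad.*

**Proof:** (i) Let $V\supset\bar x$. By Lemma 1 and (1.2), both probabilities in (1.1) have the form $\pi_m(\zeta)$ with $m\in I_V(\eta)$. This interval shrinks to a point as $V\uparrow\mathbb Z^d$, and $\pi_m$ is continuous in $m$. This gives (1.1).

(ii) Choose $x$ as in (1.3). We have $a<b$, since otherwise $\eta=\eta^{V,a}$. Let $A=\{(1,b),(-1,b)\}$ and $p(m)=\pi_m(A)$. The function $p$ is strictly decreasing, because

$$\frac1{p(m)}=\sum_{t\in\mathcal H_0}\frac{\nu(t)\cosh(t+S)}{\nu(b)\cosh(b+S)}\,\frac{z_b(m)}{z_t(m)}
\qquad\text{and}\qquad
\frac{d}{dm}\frac{z_b(m)}{z_t(m)}=\frac{\sinh(b-t)}{z_t(m)^2}.$$

Fix $V\supset\bar x$ and let $\Lambda\uparrow\mathbb Z^d$. By the hypothesis and (M),

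- $I_\Lambda(\eta^{V,a})$ shrinks to the point $m^-_x(\eta^{V,a})\le m^-_x(\eta)$;
- $I_\Lambda(\eta^{V,b})$ shrinks to the point $m^+_x(\eta^{V,b})\ge m^+_x(\eta)$.

Lemma 1, applied to $\xi^{V,u}=(\sigma,\eta^{V,u})$, now gives

$$\lim_{\Lambda\uparrow\mathbb Z^d}\Big[K\big(\tilde\xi_x\in A\,\big|\,\xi^{V,a}_{\Lambda\setminus x}\big)-K\big(\tilde\xi_x\in A\,\big|\,\xi^{V,b}_{\Lambda\setminus x}\big)\Big]\ \ge\ p\big(m^-_x(\eta)\big)-p\big(m^+_x(\eta)\big)>0 .$$

The lower bound does not depend on $V$. Hence (1.1) fails for at least one of the two elements $\zeta\in A$. ◇

## III. Constant fields

### III.1: Absence of a phase transition

Let $Z(u)$ be the partition function in $\Lambda$ with constant field $u$ and free boundary condition.

**Lemma 2:** *For all real $u$ and $\varepsilon$,*

$$Z(u+\varepsilon)\,Z(u-\varepsilon)\le Z\big(\sqrt{u^2+\varepsilon^2}\,\big)^2 .$$

**Proof:** The left side is a sum over two spin configurations $\sigma,\sigma'$. Put

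$$\omega_x=\tfrac12(\sigma_x+\sigma'_x)+\tfrac i2(\sigma_x-\sigma'_x),\qquad w=u-i\varepsilon .$$

The four values of $(\sigma_x,\sigma'_x)$ correspond to the four values $\omega_x\in\{\pm1,\pm i\}$. We have

$$\sigma_x\sigma_y+\sigma'_x\sigma'_y=\omega_x\bar\omega_y+\bar\omega_x\omega_y,\qquad (u+\varepsilon)\sigma_x+(u-\varepsilon)\sigma'_x=w\omega_x+\bar w\bar\omega_x .$$

So the left side equals

$$Q(w)=\sum_{\omega\in\{\pm1,\pm i\}^\Lambda}\exp\Big(J\sum_{\langle x,y\rangle\subset\Lambda}(\omega_x\bar\omega_y+\bar\omega_x\omega_y)+\sum_{x\in\Lambda}(w\omega_x+\bar w\bar\omega_x)\Big).$$

Expand the exponential. The sum of $\omega_x^k\bar\omega_x^l$ over the four values of $\omega_x$ is $0$ or $4$, and $J>0$. Hence $Q(w)$ is an absolutely convergent power series in $w$ and $\bar w$ with nonnegative coefficients. The triangle inequality gives $Q(w)\le Q(|w|)=Z(|w|)^2$. ◇

**Remark:** Duplicated spins and positive expansions are classical tools ([G], [L]). Dunlop used positive definite complex combinations of duplicated variables to exclude zeros of partition functions ([D1], [D2]). The inequality itself is not new: it also follows from the product formula for $Z$ that the Lee–Yang theorem provides (see [N]). Step 1 below is a finite-difference form of the usual passage from differentiability of the pressure to uniqueness ([LM]).

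**Proposition 2:** *Let $u\ne0$, or let $u=0$ and assume that the zero field is single-phase. Then every field $\eta$ that equals $u$ outside a finite set is single-phase.*

**Proof:** *Step 1: the constant field.* Only $u\ne0$ needs an argument. By translation invariance, $m^\pm=m^\pm_x(u)$ does not depend on $x$.

Let $\Lambda$ be a cube, $B$ the number of bonds leaving it, and $M=\sum_{x\in\Lambda}\tilde\sigma_x$. By the definition of $m^\pm$,

$$\mu^+_\Lambda[u](M)\ge|\Lambda|m^+,\qquad \mu^-_\Lambda[u](M)\le|\Lambda|m^- .$$

Removing the boundary bonds changes a partition function by a factor between $e^{-JB}$ and $e^{JB}$. For $\varepsilon>0$, Jensen's inequality therefore gives

$$e^{\pm\varepsilon|\Lambda|m^\pm}\le\mu^\pm_\Lambda[u]\big(e^{\pm\varepsilon M}\big)=\frac{Z^\pm_\Lambda[u\pm\varepsilon]}{Z^\pm_\Lambda[u]}\le e^{2JB}\,\frac{Z(u\pm\varepsilon)}{Z(u)} .$$

Multiply the inequalities for the two signs, and use Lemma 2 and $Z(u)=Z(|u|)$:

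$$e^{\varepsilon|\Lambda|(m^+-m^-)}\le e^{4JB}\left(\frac{Z(\sqrt{u^2+\varepsilon^2})}{Z(|u|)}\right)^2\le e^{4JB+|\Lambda|\varepsilon^2/|u|}.$$

The last step holds because $|M|\le|\Lambda|$ and $0\le\sqrt{u^2+\varepsilon^2}-|u|\le\varepsilon^2/(2|u|)$. Thus

$$0\le m^+-m^-\le\frac{4JB}{\varepsilon|\Lambda|}+\frac{\varepsilon}{|u|}.$$

Let the cube grow, and then let $\varepsilon\downarrow0$. This gives $m^+=m^-$.

*Step 2: finite modifications.* Given $x$, choose $V\ni x$ with $\eta=u$ outside $V$. For any function $F$ of the spins in $V$, both functions $\|F\|_\infty\sum_{y\in V}\tilde\sigma_y\pm F$ are increasing. By (M) and Step 1,

$$\big|\mu^+_\Lambda[u](F)-\mu^-_\Lambda[u](F)\big|\le\|F\|_\infty\sum_{y\in V}\big(m^+_{\Lambda,y}(u)-m^-_{\Lambda,y}(u)\big)\longrightarrow0 \tag{3.1}$$

as $\Lambda\uparrow\mathbb Z^d$. With $G=\exp\sum_{y\in V}(\eta_y-u)\tilde\sigma_y$, we have

$$m^\pm_{\Lambda,x}(\eta)=\frac{\mu^\pm_\Lambda[u](\tilde\sigma_xG)}{\mu^\pm_\Lambda[u](G)} .$$

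Apply (3.1) to the numerator and the denominator. Since $G$ is bounded and bounded away from zero, $m^+_x(\eta)=m^-_x(\eta)$. ◇

**Proof of Theorem 1:** By Proposition 2, all the fields $\eta^{V,a}$ and $\eta^{V,b}$ are single-phase. The two parts of Proposition 1 are then the two directions of the theorem. ◇

### III.2: The excluded case

The assumption of Theorem 1 fails, for example, when $\mathcal H_0=\{0,1\}$, $d\ge2$ and $J$ is large. No admissible field can then push the plus state towards the minus phase.

**Proposition 3:** *Suppose that $0\in\{a,b\}$ and that $\eta\equiv0$ satisfies (1.3). Then there is a joint measure for which every configuration $(\sigma,0)$ is good.*

**Proof:** After a global flip of spins and fields we may assume $a=0$. Let $K$ be a joint measure obtained with plus boundary conditions, and let $\xi=(\sigma,0)$.

Repeat the proof of Lemma 1 with $\Lambda\supset V\supset\bar x$ and $\xi'_V=\xi_V$. Every field $\eta''$ occurring there is nonnegative and vanishes on $V$. By (M) and (1.2),

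$$m^+_x(0)\le m^+_{\Lambda_N,x}(0)\le m''\le m^+_{V,x}(0).$$

Hence both probabilities in (1.1) have the form $\pi_m(\zeta)$ with $m\in[m^+_x(0),m^+_{V,x}(0)]$. This interval shrinks to a point as $V\uparrow\mathbb Z^d$, so (1.1) holds. ◇

## References

Numbered statements in [K1] and [K2] refer to the arXiv versions.

[AW] M. Aizenman, J. Wehr, Rounding effects of quenched randomness on first-order phase transitions, Comm. Math. Phys. **130**, 489–528 (1990)

[BK] J. Bricmont, A. Kupiainen, Phase transition in the 3d random field Ising model, Comm. Math. Phys. **116**, 539–572 (1988)

[D1] F. Dunlop, Zeros of partition functions via correlation inequalities, J. Stat. Phys. **17**, 215–228 (1977)

[D2] F. Dunlop, Zeros of the partition function and Gaussian inequalities for the plane rotator model, J. Stat. Phys. **21**, 561–572 (1979)

[EK] A.C.D. van Enter, C. Külske, Two connections between random systems and non-Gibbsian measures, arXiv:math-ph/0602047

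[EMSS] A.C.D. van Enter, C. Maes, R.H. Schonmann, S. Shlosman, The Griffiths singularity random field, in: On Dobrushin's Way, Amer. Math. Soc. Transl. Ser. 2, **198**, 51–58 (2000)

[FKG] C.M. Fortuin, P.W. Kasteleyn, J. Ginibre, Correlation inequalities on some partially ordered sets, Comm. Math. Phys. **22**, 89–103 (1971)

[FV] S. Friedli, Y. Velenik, Statistical Mechanics of Lattice Systems, Cambridge University Press (2017)

[G] J. Ginibre, General formulation of Griffiths' inequalities, Comm. Math. Phys. **16**, 310–328 (1970)

[K1] C. Külske, (Non-) Gibbsianness and phase transitions in random lattice spin models, Markov Process. Related Fields **5**, 357–383 (1999), arXiv:math-ph/9904024

[K2] C. Külske, Weakly Gibbsian representations for joint measures of quenched lattice spin models, Probab. Theory Related Fields **119**, 1–30 (2001), arXiv:math-ph/9910048

[KLR] C. Külske, A. Le Ny, F. Redig, Relative entropy and variational properties of generalized Gibbsian measures, Ann. Probab. **32**, 1691–1726 (2004)

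[L] J.L. Lebowitz, GHS and other inequalities, Comm. Math. Phys. **35**, 87–92 (1974)

[LM] J.L. Lebowitz, A. Martin-Löf, On the uniqueness of the equilibrium state for Ising spin systems, Comm. Math. Phys. **25**, 276–282 (1972)

[MRM] C. Maes, F. Redig, A. Van Moffaert, Almost Gibbsian versus weakly Gibbsian measures, Stoch. Proc. Appl. **79**, 1–15 (1999)

[N] C.M. Newman, Inequalities for Ising models and field theories which obey the Lee–Yang theorem, Comm. Math. Phys. **41**, 1–9 (1975)

[P] C.J. Preston, An application of the GHS inequalities to show the absence of phase transition for Ising spin systems, Comm. Math. Phys. **35**, 253–255 (1974)

[R] D. Ruelle, On the use of "small external fields" in the problem of symmetry breakdown in statistical mechanics, Ann. Physics **69**, 364–374 (1972)
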